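\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Co}{\mathbb{C}_0}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\ddj}{\dot\Delta_j}
\DeclareMathOperator{\dv}{div}
\newcommand{\tv}{\widetilde v^h}
\newcommand{\tvo}{\widetilde v_0^h}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\Ue}{U_\ee}
\newcommand{\Uo}{U_{0,\ee}}
\newcommand{\We}{W_\ee}
\newcommand{\De}{D_\ee}
\newcommand{\Dosc}{D_{\ee,osc}}
\newcommand{\Bm}{\dot B_{2,1}^{-\frac12}}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
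\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the low Froude number asymptotics for weak solutions of the Boussinesq system without rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.~Charve has shown that, as the Froude number $\ee$ tends to zero, weak solutions of the strongly stratified Boussinesq system converge to a horizontal Navier--Stokes flow accompanied by a vertical temperature profile, with explicit rates for the oscillating part. We give a short proof of this theorem, in which a single argument covers all viscosities $\nu$ and diffusivities $\nu'$.

The proof rests on two remarks. In spherical coordinates the phase of the internal waves is a sinusoid in the polar angle, and the sharp dispersion estimate follows in a few lines. Next, an identity between $2\times2$ matrices replaces $\nu$ and $\nu'$ by their mean, with an error that the Cauchy--Schwarz inequality controls. We need no eigenvalue expansion and no frequency truncation of the linear flow depending on $\ee$.

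The rates improve as a by-product. In particular the global bound in $\ee^{3/16}$, previously obtained for $\nu=\nu'$, holds in general.
\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids: the strongly stratified Boussinesq system}

In a stably stratified fluid, gravity opposes vertical motion and turns it into fast internal waves. The Froude number $\ee$ measures the period of these waves against the time scale of the flow. When the rotation of the Earth is neglected, the velocity and the potential temperature $\Ue=(v_\ee,\theta_\ee):\R_+\times\R^3\to\R^4$ obey
\begin{equation}
\begin{cases}
\p_t\Ue+v_\ee\cdot\n\Ue-L\Ue+\frac1\ee\cB\Ue=-\frac1\ee(\n\Phi_\ee,0),\\
\dv v_\ee=0,\\
{\Ue}_{|t=0}=\Uo(x)+\tth_{0,\ee}(x_3)\,e_4.
\end{cases}
\label{S}\tag{$S_\ee$}
\end{equation}
Here $L(v,\theta)=(\nu\D v,\nu'\D\theta)$ with $\nu,\nu'>0$, $\cB f=(0,0,f^4,-f^3)$ and $e_4=(0,0,0,1)$. As $\ee\to0$ the waves disperse, and what remains is governed by
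\begin{equation}
\p_t\tv+\tv\cdot\n_h\tv-\nu\D\tv=-\n_h\widetilde\pi,\qquad \dv_h\tv=0,\qquad \tv_{|t=0}=\tvo,
\label{NS}
\end{equation}
where $\tv:\R_+\times\R^3\to\R^2$, and by
\begin{equation}
\p_t\tth-\nu'\p_3^2\tth=0,\qquad \tth_{|t=0}=\tth_0.
\label{heat}
\end{equation}

\noindent\textbf{Notation:} The index $h$ refers to the first two variables or components. For $\R^4$-valued $f$, the expressions $\dv f$ and $f\cdot\n$ involve the first three components only. We put $\R_+=[0,\infty[$ and $\nu_0=\min(\nu,\nu')$. Time runs over $\R_+$ in $L^pX$ and over $[0,t]$ in $L^p_tX$. The energy space is
$$
E=L^\infty L^2\cap L^2\dot H^1,\qquad \|f\|_E^2=\|f\|_{L^\infty L^2}^2+\nu_0\|\n f\|_{L^2L^2}^2 .
$$
Besov norms are recalled in Section \ref{sec:LP}. Constants $C$ may depend on $\nu$ and $\nu'$, but never on $\ee$.

\subsection{The limit of strong stratification}

\subsubsection{Survey of earlier results}

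For the inviscid system, the convergence to a horizontal flow is due to K.~Widmayer \cite{Wid}, and R.~Takada \cite{Ta} obtained a rate. S.~Lee and R.~Takada \cite{LT} proved the sharp dispersion and Strichartz estimates for the phase $|\xi_h|/|\xi|$, and deduced global existence results when $\nu=\nu'$. This phase is singular on the vertical axis, and their proof combines stationary phase with a dyadic decomposition around the axis. S.~Scrobogna \cite{Sc} derived \eqref{NS} for strong solutions and arbitrary $\nu,\nu'$.

The profile $\tth_{0,\ee}(x_3)$ was introduced by F.~Charve \cite{Ch1}, whose convergence theorem is the subject of this note. His proof has two branches. For $\nu=\nu'$ it relies on the estimate of \cite{LT}. For $\nu\ne\nu'$ the linear system is diagonalized on a frequency set depending on $\ee$, the eigenvalues are expanded, and a new dispersion estimate is drawn from a long study of an integral with parameters. The sequel \cite{Ch2} on strong solutions builds on the same estimates. We know of no other proof of the theorem.

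Two later works are close to our linear analysis. C.~Gentil and C.~Tabary \cite{GT} bypass the singularity by slicing and the Tomas--Stein theorem. They obtain the inviscid $L^6_{t,x}$ estimate, with a gain $\ee^{1/6}$, and observe that it carries over to $\nu=\nu'$. P.~Chen and Z.~Zhang \cite{CZ} prove Strichartz estimates for the planar system with unequal but comparable diffusivities, starting from the explicit matrix exponential.

\subsubsection{Statement of the results}

The next two statements correspond to Theorems 1.1 and 1.2 of \cite{Ch1}. Their complete forms, where the profile may depend on $\ee$, are Theorems \ref{ThLeray} and \ref{ThCV} below. We denote by $\bP_2$ the orthogonal projector of $L^2$ onto the fields $(f^h,0,0)$ with $\dv_hf^h=0$.

\begin{thm}[Existence]\label{Th1}
Let $\ee>0$, let $\Uo\in L^2(\R^3)$ be divergence-free and let $\tth_{0,\ee}=\tth_0\in\Bm(\R)$. Then \eqref{S} has a global weak solution such that $\|\Ue-\tth e_4\|_E\le C_{\nu',\tth_0}\|\Uo\|_{L^2}$.
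\end{thm}

\begin{thm}[Convergence]\label{Th2}
Assume in addition that $\|\Uo\|_{L^2}\le\Co$ and $\|\tth_0\|_{\Bm}\le\Co$, and that $\bP_2\Uo\to(\tvo,0,0)$ in $L^2$, where $\tvo\in H^{\frac12+\delta}(\R^3)$ and $\delta>0$. Then \eqref{NS} has a unique global solution. The fields $\De=\Ue-(\tv,0,\tth)$ and $\Dosc=(I-\bP_2)\De$ satisfy, for all $q\in]2,6[$ and with $C=C(\nu,\nu',\Co)$:
\begin{itemize}
\item $\De\to0$ in $L^2_{loc}(\R_+,L^q_{loc}(\R^3))$ as $\ee\to0$;
\item for all $t\ge0$ and $\ee>0$,
\begin{equation}
\|\Dosc\|_{L^2_tL^q}\le C(1+t)^{\frac12}\min(1,\ee)^{k_q},\qquad k_q=\frac1{12}\min\Big(1-\frac2q,\frac6q-1\Big);
\label{rate1}
\end{equation}
\item for all $\ee>0$, whether or not $\nu=\nu'$,
\begin{equation}
\|\Dosc\|_{\widetilde L^{\frac43}\dot B^0_{8,2}+\widetilde L^1\dot B^0_{8,2}}\le C\ee^{\frac3{16}}.
\label{rate2}
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}\upshape
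The exponent given in \cite[Theorem 4.1]{Ch1} for \eqref{rate1} is $K(q)/640$, or $K(q)/544$ when $\nu=\nu'$, where $K(q)=\min(1-\frac2q,\frac6q-1)^2/(\frac6q-1)$. Since $K(q)\le12k_q$, both bounds follow from \eqref{rate1}. For $q=4$ the exponent goes from $1/1280$ to $1/24$.
\end{rem}

\subsubsection{Link with the classical Boussinesq system}

As explained in \cite{Ch1}, the density $\rho=\bar\rho_0-x_3/(\ee\kappa)^2+\theta_\ee/(\ee\kappa^2)$ turns \eqref{S} into the usual Boussinesq system with buoyancy force $-\kappa^2\rho\,e_3$. Written in these unknowns, the two theorems give the asymptotic expansion of \cite[Theorem 1.3]{Ch1}.

\subsubsection{Outline of the proof}

We keep the general plan of \cite{Ch1}, which goes back to the study of rotating fluids \cite{CDGG}: dispersion for the oscillating part, compactness for the rest. Section 2 treats the limit system, Section 3 constructs weak solutions and Section 4 proves the convergence. Three changes shorten the argument.
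\begin{enumerate}
\item Only the temperature profile is subtracted from $\Ue$, an option mentioned for the existence theorem in \cite[Remark 3.1]{Ch1}. The rates then require no information on $\tv$.
\item The linear flow is compared with the one where both diffusivities equal $\frac{\nu+\nu'}2$ (Appendix 1). One Strichartz estimate then serves in all cases.
\item The dispersion estimate is reduced to a Bessel-type integral (Appendix 2). This replaces both the second appendix of \cite{Ch1} and the appeal to \cite{LT}.
\end{enumerate}
No result on stratified fluids is assumed. We quote only textbook inequalities and the Aubin--Lions lemma, listed in Section \ref{sec:LP}.

\section{The limit system}

\subsection{The stratified/oscillating structure}

For $\xi_h\ne0$, the subspace of $\R^4$ orthogonal to $(\xi,0)$ has the orthonormal basis
$$
e_S=\frac{(-\xi_2,\xi_1,0,0)}{|\xi_h|},\qquad e_P=\Big(-\frac{\xi_3\,\xi_h}{|\xi||\xi_h|},\,b(\xi),\,0\Big),\qquad e_4,\qquad\mbox{where } b(\xi)=\frac{|\xi_h|}{|\xi|}.
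$$
In Fourier variables, the Leray projector $\bP$ is the projection on this subspace and $\bP_2$ is the projection on $e_S$. Both are contractions of every $H^s$ and $\dot H^s$. For divergence-free $f$ we call $f_S=\bP_2f$ its \emph{stratified} part and $f_{osc}=f-f_S$ its \emph{oscillating} part. A field is \emph{oscillating} if it lies in the range of $\bP-\bP_2$. Directly from the definitions,
\begin{equation}
\bP_2\cB=\cB\bP_2=0,\qquad \bP_2L=L\bP_2=\nu\D\bP_2,\qquad \bP\cB e_P=-b\,e_4,\qquad \bP\cB e_4=b\,e_P.
\label{alg}
\end{equation}

\subsection{Reformulation of the systems}

The solution of \eqref{heat} satisfies $\|\ddj\tth(t)\|_{L^2}\le e^{-\nu'4^{j-1}t}\|\ddj\tth_0\|_{L^2}$. Using Bernstein's inequality on $\R$, integrating in time and summing over $j$, we get
\begin{equation}
\|\tth\|_{L^\infty\Bm}+\|\tth\|_{L^1\dot B^{\frac32}_{2,1}}+\|\tth\|_{L^2L^\infty}+\|\p_3\tth\|_{L^1L^\infty}\le C_{\nu'}\|\tth_0\|_{\Bm}.
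\label{estheat}
\end{equation}
Let $\tth_\ee$ solve \eqref{heat} with datum $\tth_{0,\ee}\in\Bm$, and put $\We=\Ue-\tth_\ee e_4$. The field $\cB(\tth_\ee e_4)=(0,0,\tth_\ee(t,x_3),0)$ is a gradient, so \eqref{S} becomes
\begin{equation}
\p_t\We-L\We+\frac1\ee\bP\cB\We=-\bP(\We\cdot\n\We)-\We^3\,\p_3\tth_\ee\,e_4,\qquad {\We}_{|t=0}=\Uo.
\label{W}
\end{equation}
Likewise, identifying $f^h$ with $(f^h,0,0)$, System \eqref{NS} reads
\begin{equation}
\p_tv-\nu\D v=-\bP_2(v\cdot\n_hv),\qquad v=\bP_2v,\qquad v_{|t=0}=\tvo.
\label{NS2}
\end{equation}
By \eqref{GN} we have $\|f\otimes f\|_{L^{4/3}L^2}\le C\|f\|_E^2$, so the following definition makes sense.

\begin{defi}
A weak solution of \eqref{W} or \eqref{NS2} is a divergence-free element of $E$, weakly continuous in time with values in $L^2$, which takes the initial value and satisfies the equation in $L^1_{loc}(\R_+,H^{-1})$. We call $\Ue$ a weak solution of \eqref{S} when $\We$ is a weak solution of \eqref{W}.
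\end{defi}

No energy inequality is required. All passages to the limit will use the next lemma, the equations being tested against functions of $C^1_c(\R_+,H^1)$ so as to keep track of the initial value.

\begin{lem}\label{compact}
Let $(f_n)$ be bounded in $E$, with $(\p_tf_n)$ bounded in $L^1_TH^{-1}$ for every $T$. Then a subsequence converges to some $f$, weakly-$*$ in $E$ and strongly in $L^2_{loc}(\R_+,L^q_{loc})$ for $2\le q<6$. Along it, $f_n\otimes f_n\rightharpoonup f\otimes f$ in $L^{4/3}L^2$.
\end{lem}
\pf Apply the Aubin--Lions lemma to $H^1(B)\subset L^q(B)\subset H^{-1}(B)$ for balls $B$, and extract diagonally. The products converge in $L^1_{loc}$ and are bounded in $L^{4/3}L^2$. $\blacksquare$

\subsection{Study of the limit system}

\begin{prop}\label{exist}
Let $\delta>0$ and $\tvo\in H^{\frac12+\delta}$ with $\dv_h\tvo=0$. Then \eqref{NS2} has a weak solution $\tv$ such that $\|\tv\|_E^2\le2\|\tvo\|_{L^2}^2$ and $\n_h\tv\in L^4L^2$.
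\end{prop}
\pf Let $\Pi_n$ be the Fourier cut-off to $\{|\xi|\le n\}$, and consider the ordinary differential equation $\p_tv_n-\nu\D v_n=-\Pi_n\bP_2(v_n\cdot\n_hv_n)$ in $\Pi_n\bP_2L^2$, with datum $\Pi_n\tvo$. Its solution is global because
$$
\|v_n(t)\|_{L^2}^2+2\nu\int_0^t\|\n v_n\|_{L^2}^2\le\|\tvo\|_{L^2}^2 .
$$
The vorticity $\omega_n=\p_1v_n^2-\p_2v_n^1$ solves $\p_t\omega_n-\nu\D\omega_n=-\Pi_n(v_n\cdot\n_h\omega_n)$. Hence $\|\omega_n\|_{L^2}=\|\n_hv_n\|_{L^2}$ is nonincreasing, and the energy bound gives
\begin{equation}
2\nu t\,\|\n_hv_n(t)\|_{L^2}^2\le\|\tvo\|_{L^2}^2 .
\label{decay}
\end{equation}
For short times, put $s=\frac12+\delta$, $\gamma=\min(\delta,\frac12)$ and $y=\|v_n\|_{H^s}^2$. By \eqref{tame} and Young's inequality,
$$
y'+2\nu\|\n v_n\|_{H^s}^2\le Cy^{\frac{1+\gamma}2}\|\n v_n\|_{H^s}^{2-\gamma}\le\nu\|\n v_n\|_{H^s}^2+Cy^{1+\frac1\gamma}.
$$
So $(v_n)$ is bounded in $L^\infty_TH^s\cap L^2_TH^{s+1}\subset L^4_TH^1$ for some $T>0$ independent of $n$. Using \eqref{decay} for $t\ge T$, we see that $(\n_hv_n)$ is bounded in $L^4L^2$. Lemma \ref{compact} concludes. $\blacksquare$

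\medskip
We need uniqueness among \emph{all} weak solutions. Indeed the oscillating part of the data may carry energy of order one, so a limit of $\We$ does not inherit the energy inequality of \eqref{NS2}. The energy estimate used at this point in \cite[Section 4.1.2]{Ch1} therefore calls for a justification. We obtain one by applying, on each horizontal plane, a commutator estimate in the manner of Constantin, E and Titi \cite{CET} and a renormalization in the manner of DiPerna and Lions \cite{DL}.

\begin{prop}\label{uniq}
Under the same assumptions, $\tv$ is the only weak solution of \eqref{NS2}.
\end{prop}
\pf Write $v=\tv$, let $u$ be another weak solution and put $d=u-v$, so that
$$
\p_td-\nu\D d=-\bP_2(u\cdot\n_hd+d\cdot\n_hv),\qquad d_{|t=0}=0.
$$
It is enough to prove that
\begin{equation}
\frac12\|d(t)\|_{L^2}^2+\nu\int_0^t\|\n d\|_{L^2}^2\le\int_0^t\|\n_hv\|_{L^2}\|d\|_{L^4}^2 .
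\label{rel}
\end{equation}
Indeed, by \eqref{GN} the last integrand is at most $\nu\|\n d\|_{L^2}^2+C\|\n_hv\|_{L^2}^4\|d\|_{L^2}^2$, and Gronwall's lemma gives $d=0$. Below, $|\cdot|_h$ and $(\cdot|\cdot)_h$ are the norm and scalar product of $L^2(\R^2_{x_h})$. They are functions of $(t,x_3)$.

\emph{Step 1: horizontal smoothing.} Let $\chi_n(y)=n^2\chi(ny)$ be a nonnegative, compactly supported mollifier on $\R^2$, and let $*$ denote convolution in $x_h$. Put $d_n=\chi_n*d$ and $\tau_yf=f(x_h-y,x_3)-f(x)$. As $\dv_hu=0$,
$$
r_n:=\chi_n*(u\cdot\n_hd)-u\cdot\n_hd_n=\int_{\R^2}\big(\n\chi_n(y)\cdot\tau_yu\big)\,\tau_yd\,dy .
$$
For $f\in E$, the planar inequality in \eqref{GN} and the continuity of translations in $L^2L^2$ give
$$
\|\tau_yf\|_{L^2_{t,x_3}L^4_{x_h}}^2\le C|y|\,\|\n_hf\|_{L^2L^2}\|\tau_y\n_hf\|_{L^2L^2}=o(|y|)\qquad(y\to0).
$$
Since $\int|y||\n\chi_n|\,dy$ does not depend on $n$, H\"older's inequality yields
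\begin{equation}
\int_0^\infty\!\!\int_\R|r_n|_h\,dx_3\,dt\underset{n\to\infty}{\longrightarrow}0 .
\label{comm}
\end{equation}

\emph{Step 2: a test function that is bounded on each plane.} Fix $\lambda>0$ and put
$$
\langle f\rangle=(1+\lambda|f|_h^2)^{\frac12},\qquad \Psi(f)=\int_\R\frac{\langle f\rangle-1}{\lambda}\,dx_3=\int_\R\frac{|f|_h^2}{1+\langle f\rangle}\,dx_3 .
$$
The gradient of $\Psi$ on $L^2(\R^3)$ is the map $f\mapsto f/\langle f\rangle$, which is Lipschitz on $L^2$ and does not increase the $H^1$ norm. We test the equation of $d_n$ with $\phi_n=d_n/\langle d_n\rangle=\bP_2\phi_n$.

To see that this is allowed, note that $u\cdot\n_hd+d\cdot\n_hv\in L^2L^1$, and that $\chi_n*$ maps $L^1(\R^3)$ into $L^1_{x_3}L^2_{x_h}\subset H^{-1}$. Thus $d_n\in L^2_TH^1$ and $\p_td_n\in L^2_TH^{-1}$ for all $T$. Approximating $d_n$ by functions smooth in time shows that the pairing of $\p_td_n$ with $\phi_n$ equals $\frac d{dt}\Psi(d_n)$.

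The weight $\langle d_n\rangle$ does not depend on $x_h$, so $(u\cdot\n_hd_n|\phi_n)_h=0$. Moreover $|\phi_n|_h\le\lambda^{-1/2}$, $\|\phi_n\|_{L^4}\le\|d\|_{L^4}$, and
$$
(\n d_n|\n\phi_n)_h=\frac{|\n d_n|_h^2}{\langle d_n\rangle}-\lambda\frac{(d_n|\p_3d_n)_h^2}{\langle d_n\rangle^3}\ge\frac{|\n d_n|_h^2}{\langle d_n\rangle^3}.
$$
Consequently
$$
\Psi(d_n(t))+\nu\int_0^t\!\!\int_\R\frac{|\n d_n|_h^2}{\langle d_n\rangle^3}\le\lambda^{-\frac12}\int_0^t\!\!\int_\R|r_n|_h+\int_0^t\|\n_hv\|_{L^2}\|d\|_{L^4}^2 .
$$
Let $n\to\infty$, using \eqref{comm} and Fatou's lemma, and then let $\lambda\to0$ by monotone convergence. This gives \eqref{rel}. $\blacksquare$

\section{Existence of global weak solutions}

\begin{thm}[Leray solutions]\label{ThLeray}
Let $\ee>0$, let $\Uo\in L^2$ be divergence-free and let $\|\tth_{0,\ee}\|_{\Bm}\le\Co$. Then \eqref{W} has a weak solution such that, for all $t\ge0$,
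\begin{equation}
\|\We(t)\|_{L^2}^2+2\nu_0\int_0^t\|\n\We\|_{L^2}^2\le e^{C_{\nu'}\Co}\|\Uo\|_{L^2}^2 .
\label{energy}
\end{equation}
\end{thm}
\pf Apply $\Pi_n$ to the datum and to the right-hand side of \eqref{W}. We get an ordinary differential equation in $\Pi_n\bP L^2$, whose coefficients are locally integrable in time by \eqref{estheat}. Since $\cB$ is skew-symmetric, its solution $W_n$ satisfies
$$
\frac d{dt}\|W_n\|_{L^2}^2+2\nu_0\|\n W_n\|_{L^2}^2\le-2\int_{\R^3}W_n^3W_n^4\,\p_3\tth_\ee\,dx\le\|\p_3\tth_\ee\|_{L^\infty}\|W_n\|_{L^2}^2 .
$$
By \eqref{estheat} and Gronwall's lemma, $W_n$ is global and obeys \eqref{energy}. The equation then bounds $\p_tW_n$ in $L^1_TH^{-1}$, and Lemma \ref{compact} provides a weak solution. It satisfies \eqref{energy} for almost every $t$ by lower semicontinuity, hence for every $t$ by weak continuity. $\blacksquare$

\begin{rem}\upshape
This proves Theorem \ref{Th1}. If $\Co\ge1$ and $\|\tvo\|_{H^{1/2+\delta}}\le\Co$, the triangle inequality gives $\|\De\|_E^2\le C(\|\De(0)\|_{L^2}^2+\Co^2)e^{C\Co}$ for $\De=\We-(\tv,0,0)$. This implies the estimate of \cite[Theorem 3.1]{Ch1}. The energy space is written there with continuity in time. As usual for Leray solutions we understand this as weak continuity, which is what the construction provides. Theorem \ref{ThCV} does not depend on this reading.
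\end{rem}

\section{Convergence of $\De$}

\begin{thm}[Convergence]\label{ThCV}
Let $\tv$ be given by Proposition \ref{exist}. For each $\ee>0$, let $\Ue=\We+\tth_\ee e_4$ be any weak solution of \eqref{S}, and assume that
$$
\sup_{\ee>0}\Big(\|\We\|_E+\|\tth_{0,\ee}\|_{\Bm}\Big)\le M .
$$
Put $\De=\Ue-(\tv,0,\tth_\ee)$ and let $q\in]2,6[$.
\begin{enumerate}
\item The oscillating part $\Dosc$ satisfies \eqref{rate1} and \eqref{rate2} with $C=C(\nu,\nu',M)$.
\item If $\bP_2\Uo\rightharpoonup(\tvo,0,0)$ weakly in $L^2$, then $D_{\ee,S}$ and $\De$ tend to zero in $L^2_{loc}(\R_+,L^q_{loc})$. If also $\tth_{0,\ee}\to\tth_0$ in $\Bm$, so does $\Ue-(\tv,0,\tth)$.
\end{enumerate}
\end{thm}
For data bounded by $\Co$, the assumption holds with $M=M(\nu',\Co)$ for the solutions of Theorem \ref{ThLeray}, which gives Theorem \ref{Th2}. It holds with $M=M(\delta,\nu,\nu',\Co)$ for the solutions considered in \cite[Theorem 4.1]{Ch1}, so all the conclusions of that theorem follow as well.

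\subsection{Convergence of the oscillating part}

As $(\tv,0,0)$ is stratified, $w:=\Dosc$ is just the oscillating part of $\We$. By \eqref{alg} and \eqref{W},
$$
\p_tw-Lw+\frac1\ee\bP\cB w=F_1+F_2,\qquad F_1=-\We^3\,\p_3\tth_\ee\,e_4,\quad F_2=-(\bP-\bP_2)(\We\cdot\n\We).
$$
Both forces are oscillating. From \eqref{estheat} and the embeddings $\dot H^1\subset L^6$ and $L^{3/2}\subset\dot H^{-1/2}$,
$$
\|F_1\|_{L^1L^2}+\|F_2\|_{L^1\dot H^{-\frac12}}\le\|\We\|_{L^\infty L^2}\|\p_3\tth_\ee\|_{L^1L^\infty}+C\|\We\|_{L^2L^6}\|\n\We\|_{L^2L^2}\le CM^2 .
$$
Let $\cG_\ee(t)$ be the contraction semigroup generated by $L-\frac1\ee\bP\cB$ on oscillating $L^2$ fields. As is done in \cite{Ch1} for $\nu=\nu'$, we split $w$ according to the two forces:
$$
w_1(t)=\cG_\ee(t)w(0)+\int_0^t\cG_\ee(t-t')F_1(t')\,dt',\qquad w_2=w-w_1 .
$$
Both terms belong to $L^\infty L^2$. The generator is bounded on each dyadic block, so Duhamel's formula gives $\ddj w_2(t)=\int_0^t\cG_\ee(t-t')\ddj F_2(t')\,dt'$. By Minkowski's inequality, the sequence
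$$
c_j=\|\ddj w(0)\|_{L^2}+\|\ddj F_1\|_{L^1L^2}+2^{-\frac j2}\|\ddj F_2\|_{L^1L^2}+\|\n\ddj w\|_{L^2L^2}
$$
is bounded in $\ell^2(\Z)$ by $C(M+M^2)$. Proposition \ref{Stri} and Minkowski's inequality give, for $1\le p\le2\le r<\infty$,
\begin{equation}
\|\ddj w_1\|_{L^pL^r}+2^{-\frac j2}\|\ddj w_2\|_{L^pL^r}\le C_{p,r}\,c_j\,\ee^{\frac14(1-\frac2r)}\,2^{j(2-\frac4r-\frac2p)} .
\label{blocks}
\end{equation}

Take $(p,r)=(\frac43,8)$ for $w_1$ and $(p,r)=(1,8)$ for $w_2$. The powers of $2^j$ cancel and we are left with $Cc_j\ee^{3/16}$ in both cases. This is \eqref{rate2}.

Now let $\ee\le1$. If $2^j\le\ee^{-1/6}$, we use \eqref{blocks} with $(p,r)=(2,4)$:
$$
\|\ddj w\|_{L^2L^4}\le Cc_j\,\ee^{\frac18}(1+2^{\frac j2})\le Cc_j\,\ee^{\frac1{24}} .
$$
If $2^j>\ee^{-1/6}$, Bernstein's inequality gives $\|\ddj w\|_{L^2L^4}\le Cc_j2^{-j/4}\le Cc_j\ee^{1/24}$. Since $\dot B^0_{4,2}\subset L^4$,
\begin{equation}
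\|w\|_{L^2(\R_+,L^4)}\le C\ee^{\frac1{24}} .
\label{L4}
\end{equation}
We also have $\|w\|_{L^2_tL^2}\le Mt^{1/2}$ and $\|w\|_{L^2L^6}\le CM$. We interpolate \eqref{L4} with the first bound if $q\le4$, and with the second if $q\ge4$. The weight of \eqref{L4} is $2(1-\frac2q)$ in the first case and $2(\frac6q-1)$ in the second, which gives \eqref{rate1}. For $\ee>1$, \eqref{rate1} follows from the last two bounds alone. $\blacksquare$

\subsection{Convergence of the stratified part}

By \eqref{alg}, the equation of $u_\ee=\bP_2\We$ contains no penalized term:
$$
\p_tu_\ee-\nu\D u_\ee=-\bP_2\sum_{i=1}^3\p_i(\We^i\,\We),\qquad {u_\ee}_{|t=0}=\bP_2\Uo .
$$
Lemma \ref{compact} therefore applies along any sequence $\ee\to0$. A subsequence of $(u_\ee)$ converges to some $u=\bP_2u\in E$, strongly in $L^2_{loc}(\R_+,L^q_{loc})$. By \eqref{L4}, $\We=u_\ee+w$ also tends to $u$ in $L^2_{loc}(\R_+\times\R^3)$. Hence $\We\otimes\We$, which is bounded in $L^{4/3}L^2$, converges weakly in that space to $u\otimes u$.

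Thus $u$ is a weak solution of \eqref{NS2}, and $u=(\tv,0,0)$ by Proposition \ref{uniq}. The limit does not depend on the subsequence, so the whole family $D_{\ee,S}=u_\ee-(\tv,0,0)$ tends to zero. By \eqref{rate1}, so does $\De$. Finally $\|\tth_\ee-\tth\|_{L^2L^\infty}\le C\|\tth_{0,\ee}-\tth_0\|_{\Bm}$ by \eqref{estheat}, which gives the last assertion. $\blacksquare$

\section{Appendix 1}

\subsection{Littlewood--Paley decomposition and classical tools}\label{sec:LP}

We use the homogeneous dyadic blocks $\ddj$ of \cite{BCD}. The spectrum of $\ddj f$ lies in $2^j\cC$, where $\cC=\{\frac12\le|\xi|\le3\}$, and
$$
\|f\|_{\dot B^s_{r,m}}=\big\|\big(2^{js}\|\ddj f\|_{L^r}\big)_j\big\|_{\ell^m},\qquad
\|f\|_{\widetilde L^p\dot B^s_{r,m}}=\big\|\big(2^{js}\|\ddj f\|_{L^pL^r}\big)_j\big\|_{\ell^m}.
$$
Besides Sobolev embeddings, we quote the following facts. For the first three, see \cite[Chapters 1 and 2]{BCD}.
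\begin{itemize}
\item Bernstein's inequality $\|\n^l\ddj f\|_{L^r(\R^N)}\le C2^{j(l+\frac N2-\frac Nr)}\|\ddj f\|_{L^2(\R^N)}$ for $r\ge2$, and the embedding $\dot B^0_{4,2}\subset L^4$.
\item Ladyzhenskaya's inequalities
\begin{equation}
\|f\|_{L^4(\R^2)}^2\le C\|f\|_{L^2}\|\n f\|_{L^2},\qquad \|f\|_{L^4(\R^3)}^2\le C\|f\|_{L^2}^{\frac12}\|\n f\|_{L^2}^{\frac32}.
\label{GN}
\end{equation}
\item On $\R^3$, for $0<\gamma<1$ and $s\ge\frac12+\gamma$,
\begin{equation}
\|f\otimes f\|_{H^s}\le C\|f\|_{L^\infty}\|f\|_{H^s},\qquad \|f\|_{L^\infty}\le C\|f\|_{H^s}^\gamma\|\n f\|_{H^s}^{1-\gamma}.
\label{tame}
\end{equation}
\item The Aubin--Lions lemma \cite[Corollary 4]{Si}. Let $X_0\subset X\subset X_1$ be Banach spaces, the first embedding being compact. A family bounded in $L^2_TX_0$, whose time derivatives are bounded in $L^1_TX_1$, is relatively compact in $L^2_TX$.
\end{itemize}

\subsection{The linearized system}

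\subsubsection{Averaging the two diffusivities}

By \eqref{alg}, the symbol of $\cG_\ee(t)$ in the basis $(e_P,e_4)$ is $e^{tA}$, where
$$
A=A_\ee(\xi)=\begin{pmatrix}-\nu|\xi|^2&-b/\ee\\ b/\ee&-\nu'|\xi|^2\end{pmatrix}=\bar A-\beta Z,\qquad \bar A=-\mu|\xi|^2I+\frac b\ee J,
$$
with
$$
\mu=\frac{\nu+\nu'}2,\qquad \beta=\frac{\nu-\nu'}2|\xi|^2,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
The symmetric parts of $A$ and $\bar A$ are at most $-\nu_0|\xi|^2I$, so in operator norm
\begin{equation}
|e^{tA}|\le e^{-\nu_0t|\xi|^2},\qquad |e^{t\bar A}|\le e^{-\nu_0t|\xi|^2}\qquad(t\ge0).
\label{contr}
\end{equation}
The fast rotation generated by $J$ averages $Z$ to zero. We quantify this with the usual first-order corrector of averaging theory (see \cite{Scho} for its use in singular limits).

\begin{lem}\label{aver}
For all $\ee>0$, $t\ge0$ and $\xi_h\ne0$,
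$$
|e^{tA}-e^{t\bar A}|\le\min\Big(1,\frac{\ee|\beta|}{2b}\Big)\,(2+|\beta|t)\,e^{-\nu_0t|\xi|^2}.
$$
\end{lem}
\pf Let $Q=\frac{\ee\beta}{2b}ZJ$. From $JZ=-ZJ$ and $J^2=-I$ we get $Q\bar A-\bar AQ=-\beta Z$, hence $(I+Q)\bar A-A(I+Q)=\beta ZQ$. Integrating the derivative of $s\mapsto e^{(t-s)A}(I+Q)e^{s\bar A}$ over $[0,t]$ gives
$$
e^{tA}-e^{t\bar A}=Qe^{t\bar A}-e^{tA}Q-\beta\int_0^te^{(t-s)A}ZQ\,e^{s\bar A}\,ds .
$$
If $|Q|=\frac{\ee|\beta|}{2b}\le1$, apply \eqref{contr} to the right-hand side. Otherwise apply it to the left-hand side. $\blacksquare$

\subsubsection{Strichartz estimates}

\begin{prop}\label{Stri}
Let $1\le p\le2\le r<\infty$. There is $C=C(\nu,\nu',p,r)$ such that, for all $\ee>0$, all $j\in\Z$ and every oscillating $f\in L^2$ with spectrum in $2^j\cC$,
$$
\|\cG_\ee(\cdot)f\|_{L^pL^r}\le C\,\ee^{\frac14(1-\frac2r)}\,2^{j(2-\frac4r-\frac2p)}\|f\|_{L^2}.
$$
\end{prop}
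\pf We have $A_\ee(2^j\xi)=4^jA_{4^j\ee}(\xi)$. So the case $j=0$ gives the general case, with the factor $(4^j\ee)^{\frac14(1-\frac2r)}2^{j(\frac32-\frac3r-\frac2p)}$, which is the stated one. For $j=0$ it suffices to prove
\begin{equation}
\|\cG_\ee(\cdot)f\|_{L^2L^\infty}\le C\ee^{\frac14}\|f\|_{L^2}.
\label{L2Linf}
\end{equation}
Indeed \eqref{contr} gives $\|\cG_\ee(t)f\|_{L^r}\le(e^{-\nu_0t/4}\|f\|_{L^2})^{\frac2r}\|\cG_\ee(t)f\|_{L^\infty}^{1-\frac2r}$, and H\"older's inequality in time applies because $p(1-\frac2r)\le2$. To prove \eqref{L2Linf}, write
$$
e^{tA}=(e^{tA}-e^{t\bar A})+\sum_\pm e^{-\mu t|\xi|^2\pm itb/\ee}\,\frac{I\mp iJ}2 .
$$

By Lemma \ref{aver} and $\min(1,a)\le a^{1/4}$, the first term is bounded on $\cC$ by $C\ee^{1/4}|\xi_h|^{-1/4}(1+t)e^{-\nu_0t/4}$. As $|\xi_h|^{-1/4}\in L^2(\cC)$, its product with $\widehat f$ has $L^1_\xi$ norm at most $C\ee^{1/4}(1+t)e^{-\nu_0t/4}\|f\|_{L^2}$. Its contribution thus satisfies \eqref{L2Linf}.

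The matrices $\frac12(I\mp iJ)$ are orthogonal projectors independent of $t$. It remains to bound the scalar multipliers $T(t)$ with symbol $\mathbf 1_\cC(\xi)e^{-\mu t|\xi|^2\pm itb/\ee}$, which we do by the usual duality argument. By Proposition \ref{disp}, the kernel of $T(t)T(t')^*$ is bounded by $Ce^{-\mu(t+t')/4}(\ee/|t-t'|)^{1/2}$. For a test function $\psi$, Young's inequality then gives
$$
\Big\|\int_0^\infty T(t)^*\psi(t)\,dt\Big\|_{L^2}^2\le C\ee^{\frac12}\iint\frac{e^{-\mu|t-t'|/4}}{|t-t'|^{\frac12}}\|\psi(t)\|_{L^1}\|\psi(t')\|_{L^1}\,dt\,dt'\le C\ee^{\frac12}\|\psi\|_{L^2L^1}^2 .
$$
By duality $\|T(\cdot)g\|_{L^2L^\infty}\le C\ee^{1/4}\|g\|_{L^2}$, and \eqref{L2Linf} follows. $\blacksquare$

\section{Appendix 2}

For a smooth cut-off to an annulus, the following bound is the dispersion estimate of Lee and Takada \cite{LT}; see also \cite{Wid}. In the plane, the analogous phase $\xi_1/|\xi|$ is the cosine of the polar angle, and its link with Bessel functions is known (see \cite{EW}). Slicing also underlies the restriction estimates of \cite{GT}. Here we integrate along meridians, where $b$ is smooth, and use no oscillation in the other two variables.

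\begin{prop}\label{disp}
There is an absolute constant $C$ such that, for all $m\in L^\infty([0,3])$, $x\in\R^3$ and $\sigma\ne0$,
$$
\Big|\int_{|\xi|\le3}e^{ix\cdot\xi+i\sigma\frac{|\xi_h|}{|\xi|}}\,m(|\xi|)\,d\xi\Big|\le C\|m\|_{L^\infty}|\sigma|^{-\frac12}.
$$
\end{prop}
\pf We first recall why, for all $R>0$ and $\varphi_0\in\R$,
\begin{equation}
\Big|\int_0^\pi e^{iR\cos(\varphi-\varphi_0)}\sin\varphi\,d\varphi\Big|\le CR^{-\frac12}.
\label{Bessel}
\end{equation}
We may assume $R>1$. The part of $[0,\pi]$ where $|\sin(\varphi-\varphi_0)|\le R^{-1/2}$ has length at most $\pi R^{-1/2}$. The rest consists of at most two intervals, on which we integrate by parts. Each boundary term is at most $R^{-1/2}$. The derivative of $\sin\varphi/\sin(\varphi-\varphi_0)$ is bounded by $\sin^{-2}(\varphi-\varphi_0)$, so the remaining term is at most $R^{-1}\int\sin^{-2}(\varphi-\varphi_0)\,d\varphi\le2R^{-1/2}$. This proves \eqref{Bessel}.

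Now write spherical coordinates in the form
$$
\xi=(\eta\sin\varphi,\,|\eta|\cos\varphi),\qquad \eta\in\R^2,\quad 0<\varphi<\pi,\qquad d\xi=|\eta|\sin\varphi\,d\varphi\,d\eta .
$$
Then $|\xi|=|\eta|$ and $|\xi_h|/|\xi|=\sin\varphi$, so the phase is
$$
(\sigma+x_h\cdot\eta)\sin\varphi+x_3|\eta|\cos\varphi=R\cos(\varphi-\varphi_0),\qquad R\ge|\sigma+x_h\cdot\eta|,
$$
with $R$ and $\varphi_0$ independent of $\varphi$. By \eqref{Bessel} and a rotation of $\eta$, the integral to be estimated is at most
$$
C\|m\|_{L^\infty}\int_{|\eta|\le3}\frac{d\eta}{|\sigma+x_h\cdot\eta|^{\frac12}}\le C\|m\|_{L^\infty}\int_{-3}^3\frac{d\eta_1}{\big|\sigma+|x_h|\eta_1\big|^{\frac12}} .
$$
If $|x_h|\le|\sigma|/6$, the last integrand is at most $(2/|\sigma|)^{1/2}$. Otherwise the last integral is at most $|x_h|^{-1/2}\sup_{a\in\R}\int_{-3}^3|\eta_1-a|^{-1/2}d\eta_1\le C|\sigma|^{-1/2}$. $\blacksquare$

\end{document}
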